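# The exact strong complexity of the stochastic wave equation with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-dimensional nonlinear stochastic wave equation with space-time white noise, the best known schemes using $N$ Gaussian samples have strong error $N^{-1/4}$ for multiplicative noise and $N^{-1/3+\epsilon}$ for additive noise. We give an explicit scheme with error $O(N^{-1/2}\log N)$ that takes $O(N)$ operations. We prove that this order, including the logarithm, is optimal among all algorithms using $N$ linear functionals of the noise, even adaptively chosen ones. For multiplicative noise the lower bound already holds at a single point. For the final-time profile with additive noise, the exact order is $N^{-1/2}$. We also reach $N^{-1/2+\epsilon}$ for the defocusing cubic equation.

## 1. Introduction and results

We consider the mild solution of the Itô equation
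$$\partial_t^2u=\partial_x^2u+f(x,u)+\sigma(x,u)\dot W,\qquad u(0)=u_0,\quad \partial_tu(0)=v_0, \tag{1}$$
where $\dot W$ is space-time white noise. The domain is $\mathcal O=(0,1)$ with Dirichlet conditions, or $\mathcal O=\mathbb R$. Errors are measured on $D=(0,T]\times(0,1)$. We ask how accurately $u$ can be computed from $N$ Gaussian samples of the noise.

### Previous results

Walsh [1] gave a scheme with error $O(h^{1/2})$ on a mesh of size $h$, and proved that no scheme using the same noise increments has higher order. Since $N\asymp h^{-2}$, the rate is $N^{-1/4}$. Later schemes for multiplicative white noise [2, 3, 4] do not improve it. The higher-order methods of [5, 6] require spatially regular noise.

Wang, Gan and Tang [7] asked whether this barrier can be overcome. For additive noise they used other linear functionals of $W$ to obtain order $1-\epsilon$ in time and $\frac12-\epsilon$ in space, which is the rate $N^{-1/3+\epsilon}$. They left higher-order methods and non-Lipschitz drifts open. To my knowledge, $N^{-1/4}$ and $N^{-1/3+\epsilon}$ are still the best known rates. The strong rates I know for a cubic drift, such as those of [8], require spatially regular noise.

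For the heat equation, the improvements in [9, 10] concern additive noise. When $\sigma(u)=u$, Davie and Gaines [11] proved that no choice of $N$ linear functionals beats the rate $N^{-1/6}$ of ordinary finite differences. We show that for the wave equation the exponent can be doubled.

### Setting

**Assumption (A).** The functions $f,\sigma\in C^3(\mathbb R^2)$ have bounded partial derivatives of orders 1, 2 and 3. The data $(u_0,v_0)$ are deterministic and belong to $H_0^1\times L^2$, or to $H^1_{\rm loc}\times L^2_{\rm loc}$ if $\mathcal O=\mathbb R$.

An *$N$-algorithm* may use a random seed independent of $W$. It makes $N$ measurements $y_k=W(h_k)$, where $h_k\in L^2(\mathbb R_+\times\mathcal O)$ is a measurable function of the seed and $y_1,\dots,y_{k-1}$. It returns any measurable function of the seed and the measurements.

For random $h_k$, the measurement is defined by expanding $h_k$ in an orthonormal basis. Given the earlier data, $W$ is known on the span of $h_1,\dots,h_{k-1}$ and is white noise on its orthogonal complement. Hence the series converges almost surely and its sum does not depend on the basis (cf. [12, Ch. 6]).

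For a Hilbert-space-valued target $\Xi$, put
$$e_N(\Xi)=\inf\big\{(\mathbb E\|\Xi-\widehat\Xi\|^2)^{1/2}:\ \widehat\Xi\text{ is the output of an $N$-algorithm}\big\}.$$
Our targets are the field $u\in L^2(D)$, the profile $u(T,\cdot)\in L^2(0,1)$, and the value $u(T,x)\in\mathbb R$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, with $2\le p<\infty$.

### Results

**Theorem 1 (the scheme).** Assume (A), let $n\ge2$, and put $N=n2^n$. The explicit scheme $\widehat u_n$ defined in (6) uses $O(N)$ fixed measurements, which are independent standard normal variables, and $O(N)$ operations. For all $p$ and all $\epsilon>0$,
$$\sup_{z\in D}\|u(z)-\widehat u_n(z)\|_p\le C_p\frac{\log N}{\sqrt N},\qquad \Big\|\sup_D|u-\widehat u_n|\Big\|_p\le C_{p,\epsilon}N^{-1/2+\epsilon}.$$

An operation is an arithmetic operation or an evaluation of $f$, $\sigma$, $u_0$ or a primitive of $v_0$.

**Theorem 2 (exact complexity).** Assume (A).

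(a) If $\sigma(x_0,u(t_0,x_0))$ is not almost surely zero for some $(t_0,x_0)\in D$, then
$$e_N(u)\asymp N^{-1/2}\log N.$$

(b) If $x_0\in(0,1)$ and $(\sigma\,\partial_u\sigma)(x_0,u(T,x_0))$ is not almost surely zero, then
$$e_N(u(T,x_0))\asymp e_N(u(T,\cdot))\asymp N^{-1/2}\log N.$$

(c) If $\sigma\equiv1$ and $\mathcal O=(0,1)$, which is the equation of [7], then
$$e_N(u(T,\cdot))\asymp N^{-1/2}.$$

For example, (b) applies to the hyperbolic Anderson model $f=0$, $\sigma=u$ wherever the free wave $\mathbb Eu$ is nonzero. For multiplicative noise, accuracy $\epsilon$ therefore costs exactly of order $\epsilon^{-2}\log^2(1/\epsilon)$, compared with $\epsilon^{-4}$ previously.

**Theorem 3 (cubic drift).** Assume (A) with $\mathcal O=(0,1)$ and $\sigma$ bounded, and replace the drift in (1) by $f(x,u)-u^3$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(y)=y^3$ on $[-1,1]$. Run the scheme with $u^3$ replaced by $\rho^3\chi(u/\rho)$, where $\rho=n^{3/4}$. Then
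$$\sup_{z\in D}\|u(z)-\widehat u_n(z)\|_p\le C_{p,\epsilon}N^{-1/2+\epsilon}.$$
The exponent is optimal: if $\sigma\equiv1$, then $e_N(u(T,\cdot))\ge cN^{-1/2}$.

We do not determine the complexity of a single point value under additive noise. It can be smaller, since one measurement is exact when $f=0$.

### Method and credit

In null coordinates the linear stochastic wave equation is essentially a Brownian sheet [13]. For the sheet, the approximation rate $N^{-1/2}\log N$ is classical [14]. We run a variant of Walsh's scheme on null grids of all aspect ratios and merge the results by the sparse-grid combination technique [15]. That technique has been used for parabolic SPDEs [16, 17], and in $(t,x)$ coordinates for the deterministic wave equation [18]. Obtaining lower bounds from quadratic functionals of the noise is an idea found in [11, 19].

There are three new steps.

1. For the nonlinear equation, the discretization errors in the two null directions multiply (Lemma 1).
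2. The resulting corrections add as if they were orthogonal (Lemmas 2 and 3). This gives the sharp logarithm.
3. The upper bound is fed into a duality argument that yields the lower bound for nonlinear coefficients and adaptive measurements (Section 4).

## 2. The scheme

### Null coordinates

Identify $z=(t,x)$ with $(\xi,\eta)=(t+x,t-x)$. Integrals $dz$ and areas $|A|$ always refer to $dt\,dx$. Fix an integer $L>T+1$ and let $\mathcal Q=[-L,L)^2$ in null coordinates. Then $D\subset\mathcal Q$. For $z\in\mathcal Q$, the backward cone
$$\Gamma(z)=\{w=(\xi',\eta'):\ \xi'<\xi,\ \eta'<\eta,\ t(w)>0\}$$
also lies in $\mathcal Q$.

By d'Alembert's formula, the free wave is $g(z)=g_1(\xi)+g_2(\eta)$ with $g_1,g_2\in H^1_{\rm loc}$. On the line, (1) means
$$u(z)=g(z)+\tfrac12\int_{\Gamma(z)}\big[f(x,u)\,dw+\sigma(x,u)\,W(dw)\big].$$

In the Dirichlet case, extend $u_0,v_0,u$ to odd 2-periodic functions of $x$. Put $\pi_\nu x=x-\nu$ for even $\nu$, and $\pi_\nu x=\nu+1-x$ for odd $\nu$. By the method of images, the same equation holds after the following replacements on the strip $\nu<x<\nu+1$:

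- $f$ becomes $(-1)^\nu f(\pi_\nu x,(-1)^\nu u)$, and likewise $\sigma$;
- $W$ becomes its copy $A\mapsto W(\pi_\nu A)$.

Only finitely many strips meet $\mathcal Q$.

Set $u=g$ for $t\le0$. In both cases, $Y(z)=(x(z),u(z))$ solves a system
$$Y(z)=G_1(\xi)+G_2(\eta)+\int_{\Gamma(z)}F(Y(w))\,M(dw). \tag{2}$$
Here $G_1,G_2\in H^1([-L,L];\mathbb R^2)$, and $F$ is matrix-valued with bounded derivatives of orders 1, 2 and 3. The vector $M$ has finitely many components. Each is Lebesgue measure or a copy of $W$, restricted to $\mathcal Q\cap\{t>0\}$ and, in the Dirichlet case, to one strip.

For predictable $\Phi$, the Burkholder and Minkowski inequalities give
$$\Big\|\int\Phi\,dM\Big\|_p^2\le C_p\int\|\Phi(w)\|_p^2\,dw. \tag{3}$$
We use Gronwall's lemma in the following form. If $e\ge0$ is bounded and $e(z)^2\le a^2+C\int_{\Gamma(z)}e^2$, then $e\le C'a$. This is the usual lemma applied to $\sup_{t(z)\le t}e(z)^2$.

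In particular, (2) has a unique solution with bounded moments, and $\|u(z)-u(z')\|_p\le C_p|z-z'|^{1/2}$.

### Definition

Put $\lfloor\xi\rfloor_i=2^{-i}\lfloor2^i\xi\rfloor$, $\lfloor\xi\rfloor_\infty=\xi$, and $\kappa_{ij}z=(\lfloor\xi\rfloor_i,\lfloor\eta\rfloor_j)$. A *cell of level $(i,j)$* is a dyadic rectangle with sides $2^{-i}\times2^{-j}$ in null coordinates. For $0\le i,j\le\infty$, let $X_{ij}$ solve
$$X_{ij}(z)=G_1(\lfloor\xi\rfloor_i)+G_2(\lfloor\eta\rfloor_j)+\int_{\Gamma(\kappa_{ij}z)}F(X_{ij}(w))\,M(dw). \tag{4}$$
Since $\Gamma(\kappa_{ij}z)\subset\Gamma(z)$, Picard iteration gives a unique predictable solution. Its moments are bounded uniformly in $i,j,z$, and $X_{\infty\infty}=Y$.

For finite $i,j$, the field $X=X_{ij}$ is constant on cells. It equals $G_1+G_2$ at the nodes with $\xi=-L$ or $\eta=-L$. For each cell $R=[\xi,\xi+h)\times[\eta,\eta+k)$, equation (4) gives the explicit recursion
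$$X(\xi+h,\eta+k)=X(\xi+h,\eta)+X(\xi,\eta+k)-X(\xi,\eta)+F(X(\xi,\eta))M(R). \tag{5}$$

Let $u_{ij}$ be the second component of $X_{ij}$. The scheme is
$$\widehat u_n=\sum_{i+j=n}u_{ij}-\sum_{i+j=n-1}u_{ij}. \tag{6}$$
It consists of $2n+1$ runs of (5), driven by the same noise and taking $O(2^n)$ steps each. Any value of $\widehat u_n$ is then a signed sum of $2n+1$ stored numbers.

### Exact sampling at linear cost

Each $\pi_\nu$ maps cells of level $(i,j)$ to cells of level $(i,j)$ or $(j,i)$. So, with $\Sigma=\mathbb R_+\times\mathcal O$, we must jointly sample $W(R\cap\Sigma)$ for all cells $R$ with $i+j\in\{n-1,n\}$ in a fixed finite union of unit squares.

The boundary of $\Sigma$ consists of diagonals of unit squares. Recursively split a square into four whenever its interior meets $\partial\Sigma$ and its side exceeds $2^{-n}$. This partitions the relevant part of $\Sigma$ into $O(2^\ell)$ squares of side $2^{-\ell}$ for each $0\le\ell\le n$, and $O(2^n)$ triangles.

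Each triangle lies in a single cell of every grid and needs one normal variable. The grid $(i,j)$ cuts a square of side $2^{-\ell}$ into $2^{(i-\ell)_++(j-\ell)_+}$ rectangles. Their noise masses are computed from equally many tensor Haar coefficients of $W$ on that square, by the inverse fast Haar transform, at linear cost. These coefficients are independent standard normal variables and are shared between the grids.

Adding each mass to the cell that contains it, the total work for the grid $(i,j)$ is at most
$$C\sum_{\ell=0}^n2^{\ell+(i-\ell)_++(j-\ell)_+}\le C\big(2^n+n2^{\max(i,j)}\big).$$
The sum over all grids is $O(n2^n)$. This proves the cost statements in Theorem 1.

## 3. The error bound

In this section $O(c)$ denotes a random quantity whose $L^p$ norm is at most $C_pc$ for every $p$, uniformly in all points and levels. Put $\varepsilon_i=2^{-i/2}$ and $F_{ij}=F(X_{ij})$. Let $\Delta_1,\Delta_2$ be the backward differences in $i$ and $j$, and let $\Box=\Delta_1\Delta_2$.

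For $z=(\xi,\eta)$ and $w=(\xi',\eta')$, define
$$a_i=\mathbf 1_{\{\xi'<\lfloor\xi\rfloor_i\}},\quad b_j=\mathbf 1_{\{\eta'<\lfloor\eta\rfloor_j\}},\quad \alpha_i=a_i-a_{i-1},\quad\beta_j=b_j-b_{j-1}.$$
The integral in (4) is $\int a_ib_jF_{ij}\,dM$. For fixed $z$, the $\alpha_i$ are indicators of *pairwise disjoint* strips of area at most $C\varepsilon_i^2$. The function $a_\infty-a_{i-1}$ is also the indicator of a strip of area at most $C\varepsilon_i^2$. The same holds for $\beta_j$ and $b_\infty-b_{j-1}$.

We need a four-point Taylor formula. For vectors $y_{kl}$ with $k,l\in\{0,1\}$, put
$$d=y_{10}-y_{00},\qquad d'=y_{01}-y_{00},\qquad \Box y=y_{11}-y_{10}-y_{01}+y_{00}.$$
Adding and subtracting $F(y_{00}+d+d')$ gives
$$\Box F(y)=\int_0^1F'(y_{11}-s\Box y)\,\Box y\,ds+\int_0^1\!\!\int_0^1F''(y_{00}+sd+s'd')[d,d']\,ds\,ds'.$$
Consequently, for any vector $y_*$,
$$|\Box F(y)|\le C\big(|\Box y|+|d||d'|\big), \tag{7}$$
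$$\big|\Box F(y)-F'(y_*)\Box y-F''(y_*)[d,d']\big|\le C\max_{k,l}|y_{kl}-y_*|\,\big(|\Box y|+|d||d'|\big). \tag{8}$$

**Lemma 1.** For $i\le i'\le\infty$ and $j\le j'\le\infty$,
$$X_{i'j}-X_{ij}=O(\varepsilon_i),\qquad X_{ij'}-X_{ij}=O(\varepsilon_j).$$
For finite $i,j\ge1$, we have $\Box X_{ij}=O(\varepsilon_i\varepsilon_j)$.

*Proof.* By (4),
$$X_{i'j}-X_{ij}=G_1(\lfloor\xi\rfloor_{i'})-G_1(\lfloor\xi\rfloor_i)+\int(a_{i'}-a_i)b_jF_{i'j}\,dM+\int a_ib_j(F_{i'j}-F_{ij})\,dM.$$
The increment of $G_1$ is $O(\varepsilon_i)$ because $G_1\in H^1$. The first integral is $O(\varepsilon_i)$ by (3). Since $F$ is Lipschitz, Gronwall's lemma gives the first estimate. The second is symmetric.

The mixed difference annihilates $G_1$ and $G_2$. The discrete Leibniz rule therefore gives
$$\Box X_{ij}=\int\big(\alpha_i\beta_jF_{ij}+\alpha_ib_{j-1}\Delta_2F_{ij}+a_{i-1}\beta_j\Delta_1F_{ij}\big)\,dM+\int a_{i-1}b_{j-1}\Box F_{ij}\,dM. \tag{9}$$
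By (3) and the first two estimates, the first integral is $O(\varepsilon_i\varepsilon_j)$. By (7) and Hölder's inequality,
$$\|\Box F_{ij}\|_p\le C\|\Box X_{ij}\|_p+C\varepsilon_i\varepsilon_j.$$
Gronwall's lemma finishes the proof. ∎

Lemma 1 uses only two derivatives of $F$, and it already yields the error $N^{-1/2}\log^{3/2}N$. The next two lemmas remove the extra factor $\sqrt{\log N}$.

Fix $m\ge2$, and let $\sum'$ denote the sum over $i,j\ge1$ with $i+j=m$. In such a sum, $\varepsilon_i\varepsilon_j=\varepsilon_m$. Put $A_i=\Delta_1X_{i\infty}$ and $B_j=\Delta_2X_{\infty j}$.

**Lemma 2.** $\sum' A_i(z)\otimes B_j(z)=O(\sqrt m\,\varepsilon_m)$.

*Proof.* By (4), $A_i(z)=c_i(z)+\int\Phi_i(z,w)\,M(dw)$, where
$$c_i=G_1(\lfloor\xi\rfloor_i)-G_1(\lfloor\xi\rfloor_{i-1}),\qquad\Phi_i=b_\infty\big(\alpha_iF_{i\infty}+a_{i-1}\Delta_1F_{i\infty}\big).$$
Lemma 1 gives $\Delta_1F_{i\infty}=F'(Y)A_i+O(\varepsilon_i^2)$. Hence, for $t(w)>0$,
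$$\Phi_i=\mathbf 1_{\Gamma(z)}F'(Y(w))A_i(w)+r_i,\qquad \|r_i\|_p\le C_p\big(\alpha_i+\varepsilon_i(a_\infty-a_{i-1})+\varepsilon_i^2\big). \tag{10}$$
In particular, $\|r_i\|_p\le C_p$ and $\int\|r_i\|_p\,dw\le C_p\varepsilon_i^2$. We call the first term of $\Phi_i$ its main part. There is a symmetric representation of $B_j$, with $\tilde c_j,\tilde\Phi_j,\tilde r_j$.

Define $A_i(z,s)$ and $B_j(z,s)$ by restricting these integrals to $t(w)\le s$. They are continuous semimartingales in $s$, of sizes $O(\varepsilon_i)$ and $O(\varepsilon_j)$. They equal $A_i(z)$ and $B_j(z)$ once $s\ge t(z)$. Put
$$P(z,z',s)={\sum}'A_i(z,s)\otimes B_j(z',s),\qquad q(s)=\sup_{z,z'\in\mathcal Q,\ s'\le s}\|P(z,z',s')\|_p^2<\infty.$$
Itô's product formula splits $P(z,z',s)$ into three kinds of terms.

*The initial term.* We have $|c_i|\le\varepsilon_i\|G_1'\|_{L^2(I_i)}$, where the intervals $I_i=[\lfloor\xi\rfloor_{i-1},\lfloor\xi\rfloor_i)$ are disjoint. The same holds for $\tilde c_j$. By Cauchy–Schwarz, $\sum'|c_i||\tilde c_j|\le C\varepsilon_m$.

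*The two integrals against $M$.* By symmetry, consider the one with integrand $\sum'\Phi_i(z,w)\otimes B_j(z',t(w))$. The main parts sum to a bounded linear image of $P(w,z',t(w))$. By (3), the squared $L^p$ norm of the integral is at most
$$C\int_0^sq+C\int\Big({\sum}'\varepsilon_j\|r_i(z,w)\|_{2p}\Big)^2dw.$$
Because the $\alpha_i$ have disjoint supports, $\sum'\varepsilon_j\alpha_i$ has $L^2(dw)$ norm at most $C\sqrt m\,\varepsilon_m$. The other two terms in (10) contribute an $L^2(dw)$ norm of at most $C\sum'\varepsilon_j\varepsilon_i^2\le C\varepsilon_m$.

*The covariation.* This is a finite sum, over pairs of noise components, of entries of
$$\int_{t(w)\le s}{\sum}'\Phi_i(z,w)\otimes\tilde\Phi_j(z',\pi w)\,dw.$$
On the line, $\pi$ is the identity. In the Dirichlet case, $w$ ranges over strip $\nu$ and $\pi=\pi_{\nu'}^{-1}\pi_\nu$, with integrands set to zero outside $\mathcal Q$. In both cases $\pi$ preserves time and area. The contributions to the $L^p$ norm are as follows.

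- The products of two main parts sum to a bounded linear image of $P(w,\pi w,t(w))$. They contribute at most $C\int_0^sq^{1/2}$.
- The products of a main part and a remainder contribute at most $C\sum'(\varepsilon_i^2\varepsilon_j+\varepsilon_i\varepsilon_j^2)\le C\varepsilon_m$.
- The products of two remainders contribute at most $C\sum'\min(\varepsilon_i^2,\varepsilon_j^2)\le C\varepsilon_m$.

Altogether $q(s)\le Cm\varepsilon_m^2+C\int_0^sq$ for $s\le L$. Gronwall's lemma completes the proof. ∎

**Lemma 3.** $S_m:=\sum'\Box X_{ij}=O(\sqrt m\,\varepsilon_m)$.

*Proof.* Sum (9) over $i+j=m$. For each of the three terms in the first integral, the summands have disjoint supports. By (3), their total is $O(\sqrt m\,\varepsilon_m)$.

In the last integral of (9), replace $a_{i-1}b_{j-1}$ by $\mathbf 1_{\Gamma(z)}$. Since $\Box F_{ij}=O(\varepsilon_m)$, this changes it by $O((\varepsilon_i+\varepsilon_j)\varepsilon_m)$.

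By Lemma 1,
$$\Delta_1X_{i,j-1}=A_i-\sum_{j'\ge j}\Box X_{ij'}=A_i+O(\varepsilon_m),$$
and similarly $\Delta_2X_{i-1,j}=B_j+O(\varepsilon_m)$. Thus (8) with $y_*=Y$ gives
$$\Box F_{ij}=F'(Y)\Box X_{ij}+F''(Y)[A_i,B_j]+O\big((\varepsilon_i+\varepsilon_j)\varepsilon_m\big).$$
Since $\sum'(\varepsilon_i+\varepsilon_j)\le C$, Lemma 2 yields
$$S_m(z)=\int_{\Gamma(z)}F'(Y)S_m\,dM+O(\sqrt m\,\varepsilon_m).$$
Apply Gronwall's lemma. ∎

*Proof of Theorem 1.* Set $X_{ij}=0$ if an index equals $-1$. By Lemma 1, the series $\sum_{i,j\ge0}\Box X_{ij}$ converges absolutely in $L^p$, and it telescopes to $Y$. The second component of its partial sum over $i+j\le n$ is $\widehat u_n$. Therefore, uniformly on $\mathcal Q$,
$$\|u-\widehat u_n\|_p\le\sum_{m>n}\|S_m+\Delta_1X_{m0}+\Delta_2X_{0m}\|_p\le C_p\sqrt n\,2^{-n/2}=C_p\frac n{\sqrt N}. \tag{11}$$

For the uniform bound, note that $\widehat u_n$ is constant on each of the $O(4^n)$ cells of level $(n,n)$. Taking the maximum over their earliest vertices costs a factor $C4^{n/p}$. By Kolmogorov's criterion, every Hölder norm of $u$ of order below $\frac12$ has all moments. Taking $p$ large gives the claim. ∎

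## 4. Proof of Theorem 2(a) and (b)

The upper bounds follow from Theorem 1. For the lower bounds, we construct about $n2^n$ independent features of the noise, each having covariance of order $2^{-n}$ with the target. The first lemma limits how much $N$ measurements can reveal about them.

### What the measurements reveal

Let $E\subset L^2(\mathbb R_+\times\mathcal O)$ be finite-dimensional, and let $\gamma$ be the coordinate vector of $W$ in an orthonormal basis of $E$. Fix an $N$-algorithm. Let $\mathcal G_0$ be generated by the seed and all $W(h)$ with $h\perp E$. Let $\mathcal G$ be generated by $\mathcal G_0$ and the measurements.

**Lemma 4.** Given $\mathcal G$, the vector $\gamma$ is Gaussian with covariance $I-\Pi$, where $\Pi$ is a $\mathcal G$-measurable orthogonal projection of rank at most $N$. For every deterministic symmetric matrix $S$,
$$\mathbb E\big|\mathbb E[\gamma\mid\mathcal G]\big|^2\le N,\qquad \operatorname{Var}\mathbb E[\gamma^{\mathsf T}S\gamma\mid\mathcal G]\le4N\|S\|_{\rm op}^2.$$

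*Proof.* Given $\mathcal G_0$, the vector $\gamma$ is standard normal. Given also $y_1,\dots,y_{k-1}$, the measurement $y_k$ is a known constant plus $\langle v,\gamma\rangle$ for a known vector $v$. Conditioning on it keeps the law Gaussian and adjoins $v$ to the range of $\Pi$. This proves the first assertion by induction.

Next, $\mathbb E|\mathbb E[\gamma\mid\mathcal G]|^2=\mathbb E\operatorname{tr}\Pi\le N$. Finally, whatever the conditional mean of $\gamma$,
$$\operatorname{Var}(\gamma^{\mathsf T}S\gamma\mid\mathcal G)\ge2\|(I-\Pi)S(I-\Pi)\|_{\rm HS}^2\ge2\|S\|_{\rm HS}^2-4N\|S\|_{\rm op}^2.$$
The unconditional variance is $2\|S\|_{\rm HS}^2$, so the law of total variance gives the last bound. ∎

### The response to one cell

Let $\phi$ and $\psi$ take the values $(1,1,-1,-1)$ and $(-1,1,1,-1)$ on the four quarters of $[0,1]$. They are orthonormal and have mean zero. Their primitives $\bar\phi,\bar\psi$ vanish at $0$ and $1$, and
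$$\int_0^1\bar\phi\,\psi=\tfrac18,\qquad\int_0^1\bar\psi\,\phi=-\tfrac18.$$

For a cell $R\subset D$, let $\phi_R$ and $\psi_R$ be $\phi\otimes\phi$ and $\psi\otimes\psi$, rescaled to $R$ and multiplied by $|R|^{-1/2}$. Put $\bar\phi_R(z)=\int_{\Gamma(z)}\phi_R$, and define $\bar\psi_R$ likewise. These two functions are supported in $R$ and bounded by $|R|^{1/2}$, and
$$\langle\bar\phi_R,\psi_R\rangle=\langle\bar\psi_R,\phi_R\rangle=|R|/64. \tag{12}$$
In one variable the two pairings have opposite signs and cancel. In two variables they have the same sign, which is the source of the lower bound at a point.

Let $z_0=(t_0,x_0)\in D$, with $t_0=T$ in case (b). Let $\sigma_0$ and $\sigma_0'$ be the values of $\sigma$ and $\partial_u\sigma$ at $(x_0,u(z_0))$. For small $\delta>0$, the triangle
$$\mathcal T=\{(t,x):|x-x_0|\le t_0-t\le\delta\}$$
lies in $D$ and has area $\delta^2$.

**Lemma 5.** Let $\delta$ be sufficiently small and let $R\subset\mathcal T$ be a cell. Let $a$, with $|a|\le1$, be a function of finitely many $W(h)$ with $h\perp\phi_R,\psi_R$. Then
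$$\mathbb E\big[a\,\langle u,\phi_R\rangle W(\psi_R)\big]=|R|\Big(\tfrac1{128}\mathbb E[a\sigma_0]+O(\sqrt\delta)\Big),$$
$$\mathbb E\big[a\,u(z_0)W(\phi_R)W(\psi_R)\big]=|R|\Big(\tfrac1{128}\mathbb E[a\sigma_0\sigma_0']+O(\sqrt\delta)\Big).$$
The implied constants do not depend on $\delta$, $R$ or $a$.

*Proof.* We suppress the argument $x$. We write $O_p$ for bounds in $L^p(\Omega)$ that are uniform on $\mathcal T$. Let $0<s\le1$ and $\vartheta=s|R|^{1/2}\le\delta$.

For $k,l\in\{0,1\}$, put $h^{kl}=s(k\phi_R+l\psi_R)$. Let $u^{kl}$ be the solution driven by $\dot W+h^{kl}$, that is, the solution with drift $f+\sigma h^{kl}$. These solutions agree up to time $t_0-\delta$. Hence, for $z\in\mathcal T$,
$$u^{kl}(z)-u(z)=\tfrac12\int_{\Gamma(z)}\sigma(u^{kl})h^{kl}\,dw+J^{kl}(z)-J^{00}(z), \tag{13}$$
where
$$J^{kl}(z)=\tfrac12\int_{\Gamma(z)\cap\mathcal T}\big[f(u^{kl})\,dw+\sigma(u^{kl})\,W(dw)\big].$$

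*First differences.* We have $\|h^{kl}\|_{L^1}\le2\vartheta$. By (3), $\|J^{kl}-J^{00}\|_4\le C\delta\sup_{\mathcal T}\|u^{kl}-u\|_4$. For small $\delta$, absorbing terms in (13) gives $u^{kl}-u=O_4(\vartheta)$.

Since $u-u(z_0)=O_4(\sqrt\delta)$, it follows that $\sigma(u^{kl})=\sigma_0+O_4(\sqrt\delta)$. Substituting this into (13),
$$u^{kl}-u=\tfrac s2\sigma_0\,(k\bar\phi_R+l\bar\psi_R)+O_4(\vartheta\sqrt\delta). \tag{14}$$
By (12),
$$\langle u^{01}-u,\phi_R\rangle=s|R|\big(\tfrac1{128}\sigma_0+O_4(\sqrt\delta)\big). \tag{15}$$

*The second difference.* Put $v=u^{11}-u^{10}-u^{01}+u$. By (13),
$$v(z)=\tfrac s2\int_{\Gamma(z)}\Big[\big(\sigma(u^{11})-\sigma(u^{10})\big)\phi_R+\big(\sigma(u^{11})-\sigma(u^{01})\big)\psi_R\Big]dw+\Box J(z).$$
The first term is $O_2(\vartheta^2)$. By (3) and (7), $\|\Box J\|_2\le C\delta(\sup_{\mathcal T}\|v\|_2+\vartheta^2)$. Absorbing again gives $v=O_2(\vartheta^2)$, and then $\Box J=O_2(\delta\vartheta^2)$.

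The mean value theorem and (14) give
$$\sigma(u^{11})-\sigma(u^{10})=\tfrac s2\sigma_0\sigma_0'\bar\psi_R+O_2(\vartheta\sqrt\delta).$$
The same holds for $\sigma(u^{11})-\sigma(u^{01})$, with $\bar\phi_R$ in place of $\bar\psi_R$. By (12),
$$v(z_0)=s^2|R|\big(\tfrac1{128}\sigma_0\sigma_0'+O_2(\sqrt\delta)\big). \tag{16}$$

*Passing to the limit.* The shifts leave $a$ unchanged. With $\Lambda(h)=e^{sW(h)-s^2/2}-1$, the Cameron–Martin formula gives
$$\mathbb E[a(u^{01}-u)]=\mathbb E[a\,u\,\Lambda(\psi_R)],\qquad \mathbb E[av]=\mathbb E[a\,u\,\Lambda(\phi_R)\Lambda(\psi_R)].$$
As $s\to0$, $\Lambda(h)/s\to W(h)$ in every $L^p$. Multiply (15) by $a/s$ and (16) by $a/s^2$, take expectations, and let $s\to0$. ∎

### The duality argument

Put $\theta=\sigma(x_0,\cdot)$ in case (a), and $\theta=(\sigma\partial_u\sigma)(x_0,\cdot)$ in case (b). By hypothesis, $\mu=\mathbb E|\theta(u(z_0))|>0$. Fix $\delta$ so small that the $O(\sqrt\delta)$ terms in Lemma 5 are at most $\mu/512$. Fix a dyadic square inside $\mathcal T$.

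Let $\mathcal R_n$ be the set of cells in this square whose level satisfies $i+j=n$ with $i$ even. For large $n$, their number is $K\asymp n2^n$, and each has area $2^{-n-1}$.

The functions $\phi_R,\psi_R$ with $R\in\mathcal R_n$ are orthonormal. Indeed, distinct cells of the same level are disjoint. For different levels the values of $i$ differ by at least 2. The coarser $\xi$-factor is then constant on the support of the finer one, which has mean zero. Let $E$ be the span of these functions.

If $R'$ is a cell of level $(i',j')$ with $i'+j'\le n$, then $\mathbf 1_{R'}\perp E$. To see this, take $R\in\mathcal R_n$ of level $(i,j)$. Then $i'\le i$ or $j'\le j$, so on $R$ the function $\mathbf 1_{R'}$ is constant in one of the two variables. Consequently, **$\widehat u_n$ is $\mathcal G_0$-measurable**.

Take $a=\operatorname{sgn}\theta(\widehat u_n(z_0))$, which is admissible in Lemma 5. By (11), $\mathbb E[a\,\theta(u(z_0))]\to\mu$. Define the target and a test statistic by
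$$\text{(a)}\quad\Xi=u,\quad\Theta=a\sum_{R\in\mathcal R_n}W(\psi_R)\,\phi_R;$$
$$\text{(b)}\quad\Xi=u(z_0),\quad\Theta=a\sum_{R\in\mathcal R_n}W(\phi_R)W(\psi_R).$$
By Lemma 5, for large $n$,
$$\mathbb E\langle\Xi,\Theta\rangle\ge c\,2^{-n}K. \tag{17}$$

In both cases $\mathbb E[\Theta\mid\mathcal G_0]=0$ and $\mathbb E\|\Theta\|^2\le K$. Put $\Theta'=\mathbb E[\Theta\mid\mathcal G]$. Lemma 4 gives $\mathbb E\|\Theta'\|^2\le N$; in case (b) the relevant matrix has $\|S\|_{\rm op}=\frac12$.

Let $\widehat\Xi$ be the output of the algorithm, and suppose its root-mean-square error $e$ is finite. Let $\Xi_n$ be $\widehat u_n$ in case (a) and $\widehat u_n(z_0)$ in case (b). By (11), the error of $\Xi_n$ is at most $C2^{-n}\sqrt K$.

Since $\widehat\Xi$ is $\mathcal G$-measurable and $\Xi_n$ is $\mathcal G_0$-measurable,
$$\mathbb E\langle\Xi,\Theta\rangle=\mathbb E\langle\Xi-\widehat\Xi,\Theta-\Theta'\rangle+\mathbb E\langle\Xi-\Xi_n,\Theta'\rangle\le e\sqrt K+C2^{-n}\sqrt K\sqrt N.$$
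Together with (17), this gives
$$e\ge2^{-n}\big(c\sqrt K-C\sqrt N\big).$$
Choose the least sufficiently large $n$ with $c\sqrt K\ge2C\sqrt N$. Then $K\asymp N$ and $2^{-n}\asymp N^{-1}\log N$. Hence $e\ge c'N^{-1/2}\log N$, which proves (a) and the pointwise part of (b).

The hypothesis of (b) persists for all $x$ near $x_0$, by continuity of $u$ in $L^p(\Omega)$. An $N$-algorithm for the profile, taken in a jointly measurable version, gives an $N$-algorithm for each value $u(T,x)$. For any sequence of such algorithms, Fatou's lemma yields
$$\liminf_{N\to\infty}\frac N{\log^2N}\int_0^1\mathbb E|u(T,x)-\widehat\Xi_N(x)|^2\,dx>0.$$
This completes the proof of (b). ∎

## 5. Proof of Theorem 2(c)

Write $u=g+Z+V$. Here $Z(z)=W(\mathsf G(z,\cdot))$, where $\mathsf G$ is the Dirichlet Green function, and $V$ is the drift integral.

**Lower bound.** The sine coefficients of $Z(T,\cdot)$ are $s_k\gamma_k$, where the $\gamma_k$ are independent standard normal linear functionals of $W$ and
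$$s_k^2=(k\pi)^{-2}\int_0^T\sin^2(k\pi t)\,dt\asymp k^{-2}.$$
Project onto the modes $2N<k\le4N$. By Lemma 4, the conditional covariance of these $2N$ variables $\gamma_k$ has trace at least $N$. So no $N$-algorithm approximates the projection of $Z(T,\cdot)$ with error below $cN^{-1/2}$.

The linear energy estimate gives $(g+V)(T,\cdot)\in L^2(\Omega;H_0^1)$. Its projection therefore has norm $O(1/N)$, and $e_N(u(T,\cdot))\ge cN^{-1/2}-C/N$.

**Upper bound.** Choose $\ell$ with $h=2^{-\ell}\asymp N^{-1/2}$, and let $\kappa=\kappa_{\ell\ell}$. Let $f_w$ be half the reflected drift on the strip containing $w$. Then $V(z)=\int_{\Gamma(z)}f_w(Y(w))\,dw$. Define
$$V_\ell(z)=\int_{\Gamma(z)}f_w(X_{\ell\ell}(w))\,dw.$$
This function is determined by $O(N)$ measurements. We claim that $\sup_z\|V_\ell(z)-V(z)\|_2\le Ch$.

We have $|X_{\ell\ell}(w)-Y(\kappa w)|=|V_\ell-V|(\kappa w)$ and $t(\kappa w)\le t(w)$. By Gronwall's lemma, it suffices to show
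$$\Big\|\int_{\Gamma(z)}\big[f_w(Y(w))-f_w(Y(\kappa w))\big]dw\Big\|_2\le Ch.$$
Expand to first order at $Y(w)$. The quadratic remainder is $O(h)$ in $L^2(\Omega)$, and so are the increments of $x$ and $V$. The increment of $g$ is $O(h)$ in $L^1(dw)$. What remains is
$$I=\int_{\Gamma(z)}b(w)\,W(k_w)\,dw,\qquad b(w)=\partial_uf_w(Y(w)),\quad k_w=\mathsf G(w,\cdot)-\mathsf G(\kappa w,\cdot).$$

The kernel $k_w(y)$ is bounded. It vanishes unless some mirror image of $y$ in $\mathcal Q$ has a null coordinate within $h$ of that of $w$. Thus
$$\sup_w\int|k_w(y)|\,dy+\sup_y\int|k_w(y)|\,dw\le Ch.$$
The Malliavin derivative solves $\nabla_yu=\mathsf G(\cdot,y)+\int\mathsf G\,\partial_uf\,\nabla_yu$. By Gronwall's lemma it is bounded by a deterministic constant, and hence so is $\nabla_yb(w)$.

We use two standard facts about the divergence operator $\nabla^*$ [20, §1.3]. For $b\in\mathbb D^{1,2}$, deterministic $k\in L^2$, and $v\in\mathbb D^{1,2}(L^2)$,
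$$bW(k)=\nabla^*(bk)+\langle\nabla b,k\rangle,\qquad \mathbb E|\nabla^*v|^2\le\mathbb E\|v\|^2+\mathbb E\|\nabla v\|^2.$$
With $v=\int_{\Gamma(z)}b(w)k_w\,dw$, the first gives $I=\nabla^*v+O(h)$. Both $v$ and $\nabla v$ have bounded support and are pointwise at most $Ch$. The second fact gives $\|I\|_2\le Ch$, which proves the claim.

Now also measure $Z(T,k/N)$ for $1\le k\le N$. Return $(g+Z+V_\ell)(T,k/N)$ on the interval $((k-1)/N,k/N]$. This uses $O(N)$ measurements and has error $O(h+N^{-1/2})=O(N^{-1/2})$. ∎

This refinement counts measurements only. The bound of $O(N)$ on operations is asserted for the scheme of Theorem 1.

## 6. Proof of Theorem 3

Let $u^\rho$ solve the truncated equation, with $\rho\ge1$.

**Step 1: dependence on $\rho$.** The first two derivatives of the truncated drift are bounded by $C\rho^2$. Repeat the moment bound for (4) and the proof of Lemma 1, using Minkowski's inequality for the drift integrals. Each Gronwall step then has the form
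$$e(z)\le a+C\rho^2\int_{\Gamma(z)}e+C\Big(\int_{\Gamma(z)}e^2\Big)^{1/2}.$$
We have $\int_{\Gamma(z)}e^{\lambda t(w)}dw\le2\lambda^{-2}e^{\lambda t(z)}$. So both integrals can be absorbed in the norm $\sup_z e^{-\lambda t(z)_+}e(z)$ when $\lambda=C'\rho$ with $C'$ large. This gives $e\le2a\,e^{C\rho}$.

There are three such steps, and all other constants are polynomial in $\rho$. Summing the mixed differences by the triangle inequality gives
$$\|u^\rho(z)\|_p\le e^{C_p\rho},\qquad\|u^\rho(z)-\widehat u_n(z)\|_p\le e^{C_p\rho}\,n2^{-n/2}. \tag{18}$$

**Step 2: a tail bound.** We show that
$$\mathbb P\Big(\sup_D|u^\rho|\ge\rho\Big)\le Ce^{-c\rho^{3/2}}. \tag{19}$$
We may assume that $\rho$ is large. Let $K=\lfloor c_0\rho^2\rfloor$, with $c_0>0$ chosen below. Let $P_K$ be the projection onto the first $K$ sine modes. Let $Z$ now denote the stochastic convolution of $\sigma(x,u^\rho)\dot W$, restricted to the modes $k>K$.

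The kernel $\mathsf G_K$ of $Z$ satisfies
$$\|\mathsf G_K(z,\cdot)-\mathsf G_K(z',\cdot)\|_{L^2}^2\le C\min(K^{-1},|z-z'|)\le CK^{-3/4}|z-z'|^{1/4}.$$
Since $\sigma$ is bounded, the increments of $Z$ are sub-Gaussian, with variance proxy a constant times the right side. Also $Z(0,\cdot)=0$. Dudley's chaining inequality gives
$$\mathbb P\Big(\sup_D|Z|\ge1\Big)\le Ce^{-cK^{3/4}}.$$

The remainder $v=u^\rho-Z$ solves a wave equation with $L^2$ forcing and the finite-rank noise $P_K(\sigma\dot W)$. Hence $(v,\partial_tv)$ is continuous in $H_0^1\times L^2$. Itô's formula applies to
$$\mathcal E=K+\int_0^1\Big(\tfrac12(\partial_tv)^2+\tfrac12(\partial_xv)^2+\tfrac14v^4\Big)dx,$$
by projecting onto finitely many modes and passing to the limit.

Let $\tau$ be the first time that $\sup_x|Z|\ge1$ or $\sup_x|u^\rho|\ge\rho$, capped at $T$. Before $\tau$ the truncation is inactive, and the Itô correction is at most $CK$. Moreover,
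$$\big|\langle\partial_tv,\ f(x,v+Z)+v^3-(v+Z)^3\rangle\big|\le C\|\partial_tv\|_{L^2}\big(1+\|v\|_{L^4}^2\big)\le C\mathcal E.$$
Thus $d\mathcal E\le C\mathcal E\,dt+d\mathcal M$, where $\mathcal M$ is a local martingale with $d\langle\mathcal M\rangle\le C\mathcal E\,dt$. The constant $C$ is independent of $K$ and $\rho$.

For $\lambda=2C$, the process $\exp(e^{-\lambda t}\mathcal E(t))$ stopped at $\tau$ is therefore a supermartingale. Since $\mathcal E(0)=K+O(1)$,
$$\mathbb P\Big(\sup_{t\le\tau}\mathcal E(t)\ge2e^{\lambda T}K\Big)\le Ce^{-K}.$$

Outside the two exceptional events, for $t\le\tau$,
$$\sup_x|u^\rho|\le1+\|\partial_xv\|_{L^2}\le1+2e^{\lambda T/2}\sqrt K<\rho,$$
provided $c_0$ is small. Hence $\tau=T$ there, and (19) follows.

**Step 3: conclusion.** Two truncated solutions agree until their supremum reaches the smaller truncation level. By (19), they define the global solution $u$, and $\sup_D|u|$ has all moments. Also, $u=u^\rho$ on $D$ outside the event in (19). By Hölder's inequality and (18),
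$$\|u(z)-\widehat u_n(z)\|_p\le Ce^{C_p\rho}\big(n2^{-n/2}+e^{-c\rho^{3/2}/(2p)}\big).$$
For $\rho=n^{3/4}$ we have $\rho=o(n)$ and $\rho^{3/2}=n^{9/8}$. The right side is therefore at most $C_{p,\epsilon}N^{-1/2+\epsilon}$.

Finally, when $\sigma\equiv1$, the lower bound in Section 5 requires only $V(T,\cdot)\in L^2(\Omega;H_0^1)$. This holds because $\sup_D|u|$ has all moments. ∎
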